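\documentclass[12pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ha}{\mathcal H_a}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Maximal invariant subspaces of weighted shifts]
{Maximal invariant subspaces of weighted shifts and the sharp form of Atzmon's theorem}
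\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an operator on a Banach space whose powers grow at most
polynomially and whose range has finite codimension, and let $L$ be a
left inverse of $S$. Atzmon proved that every maximal invariant subspace
of $S$ has codimension one if $\sum n^{-3/2}\log^+\|L^n\|<\infty$.
This leaves the question of whether the conclusion holds for all
contractive weighted shifts and, if not, at which rate of growth it
fails. We answer both parts. The conclusion remains true when
$\log^+\|L^n\|=O(\sqrt n)$. On the other hand, for every sequence
$\omega_n>1$ with $n^{-1/2}\log\omega_n\to\infty$, there is a
contractive weighted shift of multiplicity one that satisfies
$\|L^n\|\leq\omega_n$ and has a maximal invariant subspace of infinite
codimension. This shift is multiplication by $z$ on a rotation-invariant
Hilbert space of analytic functions on the unit disc. The example is
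obtained by constructing a contraction without nontrivial invariant
subspaces, one of whose orbits becomes a frame after multiplication by
slowly varying weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a bounded linear operator on a complex Banach space $X$.
Invariant subspaces are always understood to be closed. An invariant
subspace $M\neq X$ is called \emph{maximal} if $M$ and $X$ are the only
invariant subspaces containing $M$. An operator is called
\emph{transitive} if it has no nontrivial invariant subspace. Thus $M$ is
maximal precisely when $S$ induces a transitive operator on $X/M$.
Invariant subspaces of codimension one are maximal, and the Gelfand--Mazur
theorem suggests that multiplication by $z$ on a reasonable space of
analytic functions should have no others.

For the Hardy space $H^2$ of the unit disc $\D$, this follows from
Beurling's theorem. For the Bergman space it was proved by
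Hedenmalm~\cite{Hed98}; see also Trent~\cite{Tre04} for the standard
weighted Bergman spaces. Atzmon~\cite{Atz01} found a general theorem.
Suppose that the powers of $S$ grow at most polynomially, that $SX$ has
finite codimension, and that $S$ has a left inverse $L$ with
\begin{equation}\label{eq:atzmon}
 \sum_{n\geq1}n^{-3/2}\log^+\|L^n\|<\infty .
\end{equation}
Then every maximal invariant subspace of $S$ has codimension one.
Guo, He, and Hou~\cite{GHH10} reached the same conclusion for Fredholm
operators $S$ on Hilbert space such that $I-SS^*$ belongs to a Schatten
class.

A maximal invariant subspace of infinite codimension in a Hilbert space
yields a counterexample to the invariant subspace problem, and such
counterexamples have only recently been found \cite{Cla26}; we refer to
\cite{Tao26} for an exposition. Kmita and Lizama~\cite{KL26} then
constructed a transitive contraction with spectrum $\{1\}$. These results
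do not decide the question for shifts of multiplicity one. For that, a
transitive operator has to be realized as a quotient of the whole space,
and not merely as a quotient of one invariant subspace by another.

Here we study the question on weighted Hardy spaces. For positive weights
$a=\{a_n\}_{n\geq0}$ with $a_0=1$, let $\Ha$ be the Hilbert space of power
series with orthonormal basis $\{a_nz^n\}_{n\geq0}$. If $a$ is
nondecreasing, then the multiplication operator $M_z$ on $\Ha$ is a
contractive weighted shift, and every injective contractive unilateral
weighted shift is unitarily equivalent to one of this form \cite{Shi74}.
The natural left inverse of $M_z$ is $Lf=(f-f(0))/z$, and
\begin{equation}\label{eq:Lk}
 \|L^k\|=\sup_{n\geq0}\frac{a_{n+k}}{a_n},\qquad k\geq1.
\end{equation}
When $\|L^k\|^{1/k}\to1$, the space $\Ha$ consists of analytic functions on
$\D$ and contains $H^2$, and $M_z-\lambda$ is Fredholm for each
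$\lambda\in\D$. We ask whether all maximal invariant subspaces of such a
space have codimension one, and how far \eqref{eq:atzmon} can be relaxed.

Our results show that the critical rate is $\sqrt n$.
Theorem~\ref{thm:positive} states that, in Atzmon's theorem, condition
\eqref{eq:atzmon} may be replaced by the weaker condition
\[
 \log^+\|L^n\|=O(\sqrt n).
\]
Theorem~\ref{thm:negative} states that, whenever $\omega_k>1$ and
$k^{-1/2}\log\omega_k\to\infty$, there are weights with
\[
 a_n\leq a_{n+k}\leq\omega_k\,a_n,\qquad n\geq0,\ k\geq1,
\]
for which $M_z$ has a maximal invariant subspace of infinite codimension
in $\Ha$. In particular, such subspaces exist for weighted shifts that are
arbitrarily close in norm to the unweighted shift, and a backward shift of
multiplicity one can have an infinite-dimensional minimal invariant
subspace; see Corollary~\ref{cor:final}. We do not treat the Hardy space of
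the bidisc, where Luo, Yang, and Zu~\cite{LYZ26} conjecture that every
maximal submodule has codimension one.

The example is found through frames. A family $\{\xi_i\}$ in a Hilbert
space $\K$ is a \emph{frame} if $\sum_i|\langle y,\xi_i\rangle|^2$ is
comparable to $\|y\|^2$ on $\K$. By a result of Dan, Guo, and
Li~\cite[Theorem~3.3]{DGL26}, which for $a_n=1$ goes back to
\cite{CHP20}, a weighted orbit $\{a_nT^n\xi\}_{n\geq0}$ is a frame exactly
when $p\mapsto p(T)\xi$ extends to a bounded map of $\Ha$ onto $\K$. We
therefore need a transitive operator with a weighted frame orbit. The
weights will be governed by the growth of $\|T^{-n}\|$, and the frame
property will come from supercyclicity. The resolvent of the contraction
in \cite{KL26} has infinite order, which rules it out for our purpose, so
we construct a different one. Its transitivity is proved by the doubling
and averaging method of \cite{Cla26}, with compact Volterra operators as
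tests, as in \cite{KL26}. We give the construction in full.

In Section~2, we prove the positive result. Section~3 contains the
construction of a supercyclic transitive contraction with prescribed
growth of the negative powers. In Section~4, we produce a weighted frame
from one of its orbits and deduce the negative result.

\section{Growth of left inverses and codimension one}

Throughout this section, $S$ and $L$ are bounded operators on a complex
Banach space $X$ subject to the following conditions:
\begin{itemize}
\item[(B1)] $\|S^n\|=O(n^\kappa)$ for some integer $\kappa\geq0$;
\item[(B2)] $LS=I$, and $SX$ has finite codimension;
\item[(B3)] $\log^+\|L^n\|=O(\sqrt n)$.
\end{itemize}
The letter $C$ denotes constants that may change from line to line.
Condition \eqref{eq:atzmon} implies (B3). Indeed, $l_n=\log^+\|L^n\|$
satisfies $l_n\leq l_j+l_{n-j}$, and averaging over $n/3\leq j\leq2n/3$
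gives $l_n\leq C\sqrt n\sum_j j^{-3/2}l_j$.

The operator $E=I-SL$ is a projection of finite rank with kernel $SX$.
For $\lambda\in\D$, put
\[
 L_\lambda=L(I-\lambda L)^{-1},\qquad E_\lambda=E(I-\lambda L)^{-1}.
\]
The Neumann series and (B3) give
\begin{equation}\label{eq:Lgrowth}
 \|L_\lambda\|+\|E_\lambda\|\leq\exp\frac{C}{1-|\lambda|}.
\end{equation}
Since $(S-\lambda)L=(I-\lambda L)-E$, we also have
\begin{equation}\label{eq:division}
 (S-\lambda)L_\lambda=I-E_\lambda,\qquad\lambda\in\D.
\end{equation}

We shall use two classical theorems. By Wermer's theorem \cite{Wer52}, an
invertible operator $T$ with $\log^+\|T^n\|=O(|n|^{2/3})$ as
$n\to\pm\infty$ is not transitive if its spectrum has more than one point.
By Lomonosov's theorem \cite{Lom73}, an operator on a space of dimension
greater than one is not transitive if it commutes with a nonzero compact
operator.

\begin{lemma}\label{lem:onepoint}
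Let $M$ be a maximal invariant subspace of $S$ with $\dim X/M>1$. Let
$q:X\to X/M$ be the quotient map, and let $T$ be the operator induced by
$S$ on $X/M$. Then $\sigma(T)$ is a single point of the unit circle $\TT$,
and
\begin{equation}\label{eq:resolvent}
 (T-\lambda)^{-1}q=qL_\lambda+(T-\lambda)^{-1}qE_\lambda,
 \qquad\lambda\in\D .
\end{equation}
\end{lemma}

\begin{proof}
As $T$ is transitive and $\dim X/M>1$, each $T-\lambda$ is injective and
has dense range. For $\lambda\in\D$, the range has finite codimension by
\eqref{eq:division}, and hence is closed. Thus $T-\lambda$ is invertible,
and \eqref{eq:resolvent} follows by applying $q$ to \eqref{eq:division}.
Together with (B1), this shows that $\sigma(T)\subseteq\TT$.

Set $X_0=EX$. Since $T$ is surjective, $M+SX=X$, and so $EM=X_0$. Choose a
linear map $J:X_0\to M$ with $EJ=I_{X_0}$. Regard
$D(\lambda)=E_\lambda J$ as an operator on $X_0$, and put
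$g(\lambda)=\det D(\lambda)$, with $g=1$ if $X_0=\{0\}$. Then $g$ is
analytic on $\D$ and $g(0)=1$. Because $qJ=0$, identity
\eqref{eq:division} gives $(T-\lambda)qL_\lambda J=-qD(\lambda)$. Therefore
\[
 g(\lambda)(T-\lambda)^{-1}q|_{X_0}
 =-qL_\lambda J\operatorname{adj}D(\lambda).
\]
By \eqref{eq:Lgrowth} and \eqref{eq:resolvent}, both $|g(\lambda)|$ and
$|g(\lambda)|\,\|(T-\lambda)^{-1}\|$ are at most $\exp(C/(1-|\lambda|))$.

By Jensen's inequality, the mean of $\log^+(1/|g|)$ over the circle
$|\lambda|=\rho$ is at most that of $\log^+|g|$. It follows that the
subharmonic function $u(\lambda)=\log^+\|(T-\lambda)^{-1}\|$ has mean at
most $C/(1-\rho)$ over this circle. Estimating $u$ by its Poisson integral
with $\rho=(1+|\lambda|)/2$, we obtain $u(\lambda)\leq C(1-|\lambda|)^{-2}$.
Cauchy's estimate on the circle of radius $1-n^{-1/3}$ now gives
$\log^+\|T^{-n}\|=O(n^{2/3})$. By Wermer's theorem, $\sigma(T)$ is a single
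point.
\end{proof}

The division by $g$ has cost us the exponent $1/2$. We recover it by
working modulo compact operators, where the last term of
\eqref{eq:resolvent} disappears. The function theory involved follows
Atzmon~\cite{Atz80}.

\begin{lemma}\label{lem:entire}
Let $F$ be an entire function with values in a Banach space, and let
$\mu\geq0$ be an integer. Suppose that
\[
 \log^+\|F(s)\|\leq C\frac{(1+|s|)^2}{|\re s|}\quad(\re s\neq0),
\]
and that $\|F(s)\|\leq C(1+|s|)^\mu$ for $\re s\leq-1$. Then there is
$\tau>0$ such that
\[
 \|F(s)\|\leq C(1+|s|)^\mu e^{\tau\max\{\re s,0\}},\qquad s\in\C .
\]
\end{lemma}

\begin{proof}
The function $u=\log^+\|F\|$ is continuous and subharmonic. We first recall
the proof of the Hardy--Littlewood mean value inequality for $u^{1/2}$.
Let $B$ be a disc, let $\delta(s)$ be the distance from $s$ to
$\partial B$, and put $A=\sup_B\delta^4u$. On the disc with center $s\in B$
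and radius $\delta(s)/2$, we have $u\leq16A\delta(s)^{-4}$. The sub-mean
value property on that disc gives
\[
 \delta(s)^4u(s)\leq\frac{16}{\pi}A^{1/2}\int_Bu^{1/2},
 \qquad\text{whence}\qquad
 A^{1/2}\leq\frac{16}{\pi}\int_Bu^{1/2}.
\]
Take $B$ with center $s_0$ and radius $\rho=1+|s_0|$. Since
$\int_B|\re s|^{-1/2}\leq C\rho^{3/2}$, we get
$\rho^2u(s_0)^{1/2}\leq C\rho^{5/2}$. Hence
$\|F(s)\|\leq Ce^{\tau|s|}$ for some $\tau>0$.

In the half-plane $\re s\geq-1$, the function
$(s+2)^{-\mu}e^{-\tau s}F(s)$ is of exponential type. It is bounded on the
boundary line and on the ray $[-1,\infty)$. The Phragm\'en--Lindel\"of
principle, applied in the two quadrants, shows that it is bounded.
\end{proof}

\begin{theorem}\label{thm:positive}
If \textup{(B1)--(B3)} hold, then every maximal invariant subspace of $S$
has codimension one.
\end{theorem}

\begin{proof}
Suppose that $M$ is maximal and that $Y=X/M$ has dimension greater than
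one. Let $q$ and $T$ be as in Lemma~\ref{lem:onepoint}. After multiplying
$S$ and $L$ by unimodular constants, we may assume that $\sigma(T)=\{1\}$.

Write $[A]$ for the class of an operator $A:X\to Y$ in the quotient of
$\mathcal B(X,Y)$ by the compact operators, and put
$\Phi(\lambda)=[(T-\lambda)^{-1}q]$ for $\lambda\neq1$. By
\eqref{eq:resolvent}, $\Phi(\lambda)=[qL_\lambda]$ on $\D$. Thus
\eqref{eq:Lgrowth} and (B1) give
\begin{align*}
 \|\Phi(\lambda)\|&\leq\exp\bigl(C/(1-|\lambda|)\bigr),&&|\lambda|<1,\\
 \|\Phi(\lambda)\|&\leq C(1-|\lambda|^{-1})^{-\kappa-1},&&|\lambda|>1.
\end{align*}
Set $s=(1+\lambda)/(1-\lambda)$. Since $\Phi$ vanishes at infinity, it is
an entire function of $s$. Moreover,
\[
 1-|\lambda|^2=\frac{4\re s}{|s+1|^2},\qquad
 1-|\lambda|^{-2}=\frac{-4\re s}{|s-1|^2}.
\]
So Lemma~\ref{lem:entire} applies with $\mu=2\kappa+2$, and yields
\begin{equation}\label{eq:Phi}
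 \|\Phi(\lambda)\|\leq C|1-\lambda|^{-\mu}e^{\tau\max\{\re s,0\}},
 \qquad|\lambda|\leq2,\ \lambda\neq1 .
\end{equation}

For $t\geq0$, define
\[
 k_t(z)=(1-z)^{2\kappa+5}\exp\Bigl(-t\,\frac{1+z}{1-z}\Bigr).
\]
The derivatives of $k_t$ of order at most $\kappa+2$ are jointly continuous
in $(t,z)\in[0,\infty)\times\overline\D$. By (B1), the operator $k_t(T)$ is
therefore defined by an absolutely convergent power series, and it depends
continuously on $t$ in norm. As $k_0(T)=(I-T)^{2\kappa+5}\neq0$, we can fix
$t>0$ with $k_t(T)\neq0$. The kernel of $k_t(T)$ is invariant under $T$, so
$k_t(T)$ is injective. Choose an integer $j\geq\tau/t$ and put $h=k_t^j$.
Then $h(T)\neq0$.

We claim that $h(T)$ is compact. For $1/2\leq r<1$, Cauchy's formula gives
\[
 [h(rT)q]=-\frac1{2\pi ir}\int_\TT h(\zeta)\Phi(\zeta/r)\,d\zeta .
\]
Since $|1-\zeta/r|\geq|1-\zeta|$, the integrands are uniformly bounded by
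\eqref{eq:Phi}. Letting $r\to1$, we obtain
\[
 [h(T)q]=-\frac1{2\pi i}\int_\TT h(\zeta)\Phi(\zeta)\,d\zeta .
\]
By \eqref{eq:Phi} and the inequality $jt\geq\tau$, the function $h\Phi$ is
analytic on $\D$ and extends continuously to $\overline\D$. Hence the last
integral is zero. Thus $h(T)q$ is compact, and so is $h(T)$, because $q$ is
an open map. This contradicts Lomonosov's theorem.
\end{proof}

\begin{example}\label{ex:bergman}
Consider the Bergman space on $\D$ with weight $\exp(-c/(1-|z|))$, where
$c>0$, normalized so that $\|1\|=1$. It equals $\Ha$ with
$a_n=\|z^n\|^{-1}$. The sequence $\|z^n\|$ is decreasing and
logarithmically convex, so $\|L^k\|=a_k$ by \eqref{eq:Lk}. Furthermore,
$\log a_k$ is comparable to $\sqrt k$. Thus \eqref{eq:atzmon} fails, while
Theorem~\ref{thm:positive} applies. The theorem also applies to all
nondecreasing weights with $a_{n+k}\leq e^{c\sqrt k}a_n$, with no further
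regularity. For such weights, $I-M_zM_z^*$ need not be compact.
\end{example}

\section{A supercyclic contraction without invariant subspaces}

The contraction of this section will be the cogenerator of a translation
semigroup, which is built from a limit of nilpotent matrices. We begin with
the matrices. Coupling copies of a nilpotent matrix so that polynomials
still act almost independently on them is the basic idea of \cite{Cla26}.
We need a version that also controls the position of the copies.

\begin{lemma}\label{lem:coupling}
Let $N$ be a cyclic nilpotent operator on a Hilbert space $V$ of dimension
$d<\infty$. Let $p\geq1$ be an integer, let $r=p+2d$, and let
$\varepsilon>0$. Then there exist a Hilbert space $V'=V\oplus V\oplus Z$ of
dimension $p+4d+1$, a cyclic nilpotent operator $N'$ on $V'$, and
polynomials $q_1,q_2$ vanishing at $0$, such that:
\begin{itemize}
\item[(i)] $\|N'-N\oplus N\oplus0\|\leq\varepsilon$;
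\item[(ii)] $\|q_1(N')-N\oplus0\oplus0\|\leq\varepsilon$ and
 $\|q_2(N')-0\oplus N\oplus0\|\leq\varepsilon$;
\item[(iii)] $V\oplus V\oplus0\subseteq\Ran(N')^p$ and
\[
 0\oplus V\oplus0\subseteq\Ran(N')^{r+1}\subseteq\Ran(N')^r
 \subseteq0\oplus V\oplus Z .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $t>0$, consider the power series
\[
 f_1=\frac{tz}{1-z},\qquad f_2=\frac{tz}{1+z},\qquad
 e_i=\frac{(tz)^i}{(1-z)^{i+1}},\qquad e_i'=\frac{(tz)^i}{(1+z)^{i+1}},
\]
where $0\leq i<d$. By partial fractions, the $2d$ functions $e_i,e_i'$ form
a basis of the space $\{P/(1-z^2)^d:\deg P<2d\}$. No nonzero member of this
space vanishes to order $2d$ at the origin. Hence they also form a basis of
$\C[z]/(z^{2d})$.

We compute the matrix of multiplication by $f_1$ in this basis. For
$i<d-1$, we have $f_1e_i=e_{i+1}$. The coefficients of $e_j$ and $e_j'$ in
$f_1e_{d-1}$ are constant multiples of $t^{d-j}$. By partial fractions
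again, $f_1e_i'$ is a combination of $e_0,e_0',\dots,e_i'$, and the
coefficient of a vector with index $j$ is a constant multiple of
$t^{i+1-j}$. Consequently, as $t\to0$, the matrix tends to $J\oplus0$, where
$J$ is the nilpotent Jordan block of size $d$. In the same way, the matrix
of multiplication by $f_2$ tends to $0\oplus J$.

The matrix $J$ is similar to $N$, and also to $\eta J$ for every $\eta>0$.
Fix these similarities with $\eta=\varepsilon/8$, and then fix $t$
sufficiently small. We obtain two linear identifications of
$\C[z]/(z^{2d})$ with $V\oplus\C^d$. Under the first, the multiplications
by $f_1$ and $f_2$ are within $\varepsilon/4$ of $N\oplus0$ and $0$,
respectively. Under the second, they are within $\varepsilon/4$ of $0$ and
$N\oplus0$, respectively.

Now let $V'=\C[z]/(z^{p+4d+1})$. Divide the monomials, in order of
increasing degree, into four blocks of lengths $p$, $2d$, $1$, $2d$, and
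denote their spans by $W_0,\dots,W_3$. Multiplication by $f_1$ or $f_2$ is
block lower triangular. Its diagonal entry on a block of length $l$ is
multiplication by the same function on $\C[z]/(z^l)$.

Give $W_1$ and $W_3$ the inner products coming from the first and the
second identification. On $W_0$, make the monomials orthogonal with
$\|z^i\|=\eta_0^i$, where $\eta_0$ is so small that both diagonal entries
have norm at most $\varepsilon/4$. On $W_2$ both entries vanish, and we
take any inner product. Finally, make the blocks mutually orthogonal, and
multiply the norm of $W_i$ by $\delta^i$, rescaling the identifications
accordingly. The diagonal entries are unchanged, and the other entries tend
to zero as $\delta\to0$.

Thus $V'=V\oplus V\oplus Z$, where the two copies of $V$ lie in $W_1$ and
$W_3$. For small $\delta$, the multiplications by $f_1$ and $f_2$ are within
$\varepsilon/2$ of $N\oplus0\oplus0$ and $0\oplus N\oplus0$. Let $N'$ be
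multiplication by $f_1+f_2=2tz/(1-z^2)$. This function has a simple zero at
the origin. Hence $N'$ is cyclic and nilpotent, $\Ran(N')^j=z^jV'$, and the
multiplications by $f_1$ and $f_2$ are polynomials in $N'$ without constant
term. Assertions (i)--(iii) follow.
\end{proof}

We next pass from operators to semigroups. Let $N$ be an operator on a
separable Hilbert space $V$ with $\|N\|\leq1/3$, and put
$\K(V)=L^2((0,1);V)$. Extend each $x\in\K(V)$ to the negative half-line by
the rule $x(u-j)=N^jx(u)$, for $0<u<1$ and $j\geq1$, and define
\[
 (U^N_tx)(u)=x(u-t),\qquad 0<u<1,\ t\geq0 .
\]
This is a strongly continuous semigroup of contractions, and $U_1^N$ is the
pointwise action of $N$. If also $\|N'\|\leq1/3$, then
\begin{equation}\label{eq:Ut}
 \|U^N_t\|\leq\|N^{\lfloor t\rfloor}\|,\qquad
 \|U^N_t-U^{N'}_t\|\leq(1+t)\|N-N'\| .
\end{equation}
We write
\[
 U^N(\varphi)=\int_0^\infty\varphi(t)U_t^N\,dt,\qquad
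 T_N=I-2U^N(e^{-t}).
\]
The first integral converges strongly whenever $3^{-t}\varphi(t)$ is
integrable, and $U^N$ turns convolutions into products. The operator $T_N$
is the cogenerator of the semigroup. It is a contraction, and $I-T_N$ is
injective; see \cite[Section~III.8]{SNF}. By \eqref{eq:Ut},
\begin{equation}\label{eq:TLip}
 \|T_N-T_{N'}\|\leq4\|N-N'\| .
\end{equation}

Under the Laplace transform, $T_N$ corresponds to $(s-1)/(s+1)$. Since
$3>e$, the operator $T_N$ is invertible, and expanding $(1+2/(s-1))^n$ gives
\begin{equation}\label{eq:inverse}
 T_N^{-n}=I+U^N(\lambda_n),\qquad
 \lambda_n(t)=e^t\sum_{j=1}^n\binom nj\frac{2^jt^{j-1}}{(j-1)!}.
\end{equation}
Here
\begin{equation}\label{eq:lambda}
 0\leq\lambda_n(t)\leq2ne^t\sum_{i\geq0}\frac{(2nt)^i}{(i!)^2}
 \leq2n\,e^{t+3\sqrt{nt}} .
\end{equation}
The Laguerre functions $\ell_n$, whose Laplace transforms are
$\sqrt2(s-1)^n/(s+1)^{n+1}$, are real and orthonormal in $L^2(0,\infty)$.
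We have $T_N^n(I-T_N)=\sqrt2\,U^N(\ell_n)$, and so Bessel's inequality gives
\begin{equation}\label{eq:square}
 \sum_{n\geq0}\|T_N^n(I-T_N)x\|^2
 \leq2\int_0^\infty\|U^N_tx\|^2\,dt\leq3\|x\|^2 .
\end{equation}
The same estimate holds for the adjoints. As $I-T_N^*$ has dense range, it
follows that $T_N^{*n}\to0$ strongly.

Suppose now that $\dim V=D<\infty$ and that $N$ is nilpotent with cyclic
vector $v$. The formula
\begin{equation}\label{eq:unfold}
 x(u)=\sum_{j=0}^{D-1}F(u+j)N^jv,\qquad0<u<1,
\end{equation}
defines a bounded invertible map $F\mapsto x$ from $L^2(0,D)$ onto $\K(V)$.
It carries truncated right translation by $t$ to $U_t^N$, and it carries
$L^2(j,D)$ onto $\K(\Ran N^j)$. In particular, $U^N(\varphi)$ is compact
for integrable $\varphi$, since it is similar to a convolution operator on
a finite interval.

The next lemma checks a finite form of the usual supercyclicity criterion
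\cite{BM09}.

\begin{lemma}\label{lem:steering}
Let $N$ be a cyclic nilpotent operator on $V$, where $\dim V=D<\infty$ and
$\|N\|\leq1/3$. Let $p$ be an integer with $0<D-p\leq10^{-4}D$, let $\E$ be
a finite-dimensional subspace of $\K(\Ran N^p)$, and let $\delta>0$. Then
there exist an arbitrarily large integer $n$ and a number $\gamma>0$ with
the following property. For all $x,y$ in the unit ball of $\E$, there is
$x'\in\K(V)$ such that
\[
 \|x'-x\|\leq\delta,\qquad\|\gamma T_N^nx'-y\|\leq\delta .
\]
\end{lemma}

\begin{proof}
We work in $L^2(0,D)$ by means of \eqref{eq:unfold}, and write $U_t$ and
$T$ for the corresponding operators. For a large integer $m$, set
\[
 \rho=\frac{2m}{D},\qquad\sigma=\frac{m}{10D},\qquad
 n=\Bigl\lceil\frac{12m^2}{D}\Bigr\rceil,\qquad\gamma=e^{m/6}.
\]
Let $g_m$ be the gamma density with Laplace transform $(1+s/\rho)^{-m}$. Its
mean is $D/2$ and its variance is $D^2/(4m)$. Hence $U(g_m)\to U_{D/2}$
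strongly. Put $G_m=U(g_m)U_{D/2}^*$. Since $p\geq D/2$, we have $G_mF\to F$
for every $F\in L^2(p,D)$.

Conjugating by $e^{-\sigma t}$ and applying Plancherel's theorem, we obtain
\[
 \|T^nU(g_m)\|\leq e^{\sigma D}\sup_{\re s=\sigma}
 \Bigl|\frac{s-1}{s+1}\Bigr|^n\,\Bigl|1+\frac s\rho\Bigr|^{-m}.
\]
Both factors under the supremum are at most $1$. If $|\im s|\geq\rho$, the
second is at most $2^{-m/2}\leq e^{-3m/10}$. If $|\im s|\leq\rho$ and $m$ is
large, then $|s+1|^2\leq2\rho^2$, and the first factor satisfies
\[
 \Bigl(1-\frac{4\sigma}{|s+1|^2}\Bigr)^{n/2}
 \leq e^{-n\sigma/\rho^2}=e^{-nD/(40m)}\leq e^{-3m/10}.
\]
As $\sigma D=m/10$, we conclude that $\|T^nG_m\|\leq e^{-m/5}$. Thus
$\gamma\|T^nG_m\|\to0$.

Put $l=D-p$. On $L^2(p,D)$, the operator $U_t$ vanishes for $t\geq l$. By
\eqref{eq:inverse} and \eqref{eq:lambda}, the norm of $T^{-n}$ on this
subspace is at most $1+2nl\,e^{l+3\sqrt{nl}}$. For large $m$, we have
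$nl\leq13\cdot10^{-4}m^2$, and so $3\sqrt{nl}\leq m/9$. Hence
$\gamma^{-1}T^{-n}F\to0$ for every $F\in L^2(p,D)$.

These three limits are uniform on bounded subsets of a finite-dimensional
subspace of $L^2(p,D)$, and they are unaffected by the fixed isomorphism
\eqref{eq:unfold}. For large $m$, the vector
$x'=G_mx+\gamma^{-1}T^{-n}y$ therefore has the required properties.
\end{proof}

\begin{theorem}\label{thm:T}
Let $\{\psi(n)\}_{n\geq1}$ be positive numbers with
$\psi(n)/\sqrt n\to\infty$. There is an invertible contraction $T$ on a
separable infinite-dimensional Hilbert space $\K$ such that:
\begin{itemize}
\item[(i)] $T$ is transitive;
\item[(ii)] $\sup_{n\geq1}e^{-\psi(n)/2}\|T^{-n}\|<\infty$;
\item[(iii)] $T^{*n}\to0$ strongly, and
 $\sum_{n\geq0}\|T^n(I-T)x\|^2\leq3\|x\|^2$ for $x\in\K$;
\item[(iv)] there is $\xi_0\in\K$ such that $\{cT^n\xi_0:c>0,\ n\geq n_0\}$
 is dense in $\K$ for every $n_0$.
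\end{itemize}
\end{theorem}

\begin{proof}
Define integers by
\[
 d_0=1,\qquad p_k=10^4(4d_k+1),\qquad d_{k+1}=p_k+4d_k+1 .
\]
By \eqref{eq:lambda} and the assumption on $\psi$, the numbers
\[
 \Lambda_k=\sup_{n\geq1}e^{-\psi(n)/2}\int_0^{d_k}\lambda_n(t)\,dt
\]
are finite. Let $\LL$ be the space of integrable functions with compact
support in $[1,\infty)$, and write $\|\varphi\|_*=\int(1+t)|\varphi(t)|\,dt$.

\smallskip
\emph{Step 1: the induction.}
We construct Hilbert spaces $V_k$ of dimension $d_k$, cyclic nilpotent
operators $N_k$ on $V_k$, finite sets $\F_k\subseteq\LL$ containing $0$,
integers $\nu_k\geq k$, and numbers $\gamma_k>0$. We write $\K_k=\K(V_k)$
and
\[
 \E_k=\operatorname{span}\{e^{2\pi iju}v:|j|\leq k,\ v\in V_k\}
 \subseteq\K_k .
\]
Start with $V_0=\C$, $N_0=0$, $\F_0=\{0\}$, and $\nu_0=\gamma_0=1$.

Suppose that the objects with index $k$ are given. Choose $\varepsilon_k>0$
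so that $\varepsilon_0\leq1/6$, $\varepsilon_k\leq\varepsilon_{k-1}/2$ if
$k\geq1$, and
\begin{equation}\label{eq:eps}
 \varepsilon_k\cdot\max\Bigl\{2d_k\Lambda_{k+1},\ 16\gamma_k\nu_k,\
 2\max_{\varphi\in\F_k}\|\varphi\|_*\Bigr\}\leq2^{-k}.
\end{equation}
Apply Lemma~\ref{lem:coupling} to $N_k$, $p_k$, and $\varepsilon_k$. This
gives $V_{k+1}=V_k\oplus V_k\oplus Z_k$, the operator $N_{k+1}$, and
polynomials $q_1,q_2$. Note that
$\|N_{k+1}\|\leq\varepsilon_0+\dots+\varepsilon_k\leq1/3$. We regard $V_k$
as a subspace of $V_{k+1}$, and $\K_k$ as a subspace of $\K_{k+1}$, through
the isometry
\begin{equation}\label{eq:embedding}
 v\mapsto2^{-1/2}(v,v,0).
\end{equation}
Three further choices are made at this stage.

First, $\E_k\subseteq\K(\Ran N_{k+1}^{p_k})$ by
Lemma~\ref{lem:coupling}(iii). Lemma~\ref{lem:steering} provides
$\nu_{k+1}\geq k+1$ and $\gamma_{k+1}>0$ such that, for all $x,y$ in the
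unit ball of $\E_k$, some $x'\in\K_{k+1}$ satisfies
\begin{equation}\label{eq:steer}
 \|x'-x\|\leq2^{-k},\qquad
 \|\gamma_{k+1}T_{N_{k+1}}^{\nu_{k+1}}x'-y\|\leq2^{-k}.
\end{equation}

Second, let $\mathcal C_k$ be the set of vectors in $\K_{k+1}$ at distance
at most $1/2$ from the unit sphere of $\E_k$. This set is weakly compact.
By \eqref{eq:embedding}, each of its members has nonzero components in both
copies of $\K_k$. Let $x,y\in\mathcal C_k$, put $r=p_k+2d_k$, and let
$F\in L^2(0,d_{k+1})$ correspond to $x$ under \eqref{eq:unfold}. Since the
first component of $x$ is nonzero, Lemma~\ref{lem:coupling}(iii) shows that
$\alpha=\inf\operatorname{supp}F<r$. By Titchmarsh's convolution theorem
\cite{Tit26}, the translates of $F$ by $t\geq1$ span a dense subspace of
$L^2(\alpha+1,d_{k+1})$. Hence the closed span of
$\{U_t^{N_{k+1}}x:t\geq1\}$ contains $\K(\Ran N_{k+1}^{r+1})$, and with it
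the second copy of $\K_k$. This span is not orthogonal to $y$. Therefore
some $\varphi\in\LL$ satisfies
\begin{equation}\label{eq:test}
 \re\langle U^{N_{k+1}}(\varphi)x,y\rangle>1 .
\end{equation}
Because $U^{N_{k+1}}(\varphi)$ is compact, \eqref{eq:test} defines a weakly
open subset of $\mathcal C_k\times\mathcal C_k$. So there is a finite set
$\G_{k+1}\subseteq\LL$ such that every pair $x,y\in\mathcal C_k$ satisfies
\eqref{eq:test} for some $\varphi\in\G_{k+1}$.

Third, let $\varphi_1,\varphi_2\in\F_k$, and put
$\widetilde\varphi_i(t)=\varphi_i(t+1)$. Writing
$q_i(z)=\sum_{j\geq1}c_{ij}z^j$, define
\[
 (\varphi_1\diamond\varphi_2)(t)
 =\sum_{i=1}^2\sum_{j\geq1}c_{ij}\,\widetilde\varphi_i(t-j).
\]
This function belongs to $\LL$, and
\[
 U^{N_{k+1}}(\varphi_1\diamond\varphi_2)
 =\sum_{i=1}^2q_i(N_{k+1})U^{N_{k+1}}(\widetilde\varphi_i),
 \qquad
 U^{N_k}(\varphi_i)=N_kU^{N_k}(\widetilde\varphi_i).
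\]
Lemma~\ref{lem:coupling}(i),(ii), together with \eqref{eq:Ut} and
\eqref{eq:eps}, now gives
\begin{multline}\label{eq:combine}
 \bigl\|U^{N_{k+1}}(\varphi_1\diamond\varphi_2)
 -U^{N_k}(\varphi_1)\oplus U^{N_k}(\varphi_2)\oplus0\bigr\|\\
 \leq\varepsilon_k(\|\varphi_1\|_*+\|\varphi_2\|_*)\leq2^{-k}.
\end{multline}
We complete the stage by setting
$\F_{k+1}=\G_{k+1}\cup\{\varphi_1\diamond\varphi_2:\varphi_1,\varphi_2\in\F_k\}$.

\smallskip
\emph{Step 2: the limit.}
Let $V$ be the completion of $\bigcup_kV_k$, and put $\K=\K(V)$. The spaces
$\E_k\subseteq\K_k$ increase and have dense union in $\K$. An operator $A$
on $V_k$ is extended to $V_{k+1}$ by $A\oplus A\oplus0$. Iterating, we
obtain an extension $\widehat A$ to $V$, and $A\mapsto\widehat A$ is an
isometric algebra homomorphism. Since
$\|\widehat N_{k+1}-\widehat N_k\|\leq\varepsilon_k$, the operators
$\widehat N_k$ converge to an operator $N$ with
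\begin{equation}\label{eq:Nlimit}
 \|N-\widehat N_k\|\leq2\varepsilon_k,\qquad\|N\|\leq1/3 .
\end{equation}
Put $T=T_N$. This is an invertible contraction, and (iii) was established
in \eqref{eq:square} and the lines following it.

We have $\widehat N_k^{d_k}=0$. So \eqref{eq:Ut} and \eqref{eq:Nlimit} give
$\|U_t^N\|\leq\|N^{d_k}\|\leq2d_k\varepsilon_k$ for $t\geq d_k$. By
\eqref{eq:inverse} and \eqref{eq:eps},
\[
 \|T^{-n}\|\leq1+e^{\psi(n)/2}
 \Bigl(\Lambda_0+\sum_{k\geq0}2d_k\varepsilon_k\Lambda_{k+1}\Bigr)
 \leq1+(\Lambda_0+2)e^{\psi(n)/2}.
\]
This proves (ii).

\smallskip
\emph{Step 3: supercyclicity.}
Let $x,y,x'$ be as in \eqref{eq:steer}, so that $\|x'\|\leq2$. The
contraction $T_{\widehat N_{k+1}}$ extends $T_{N_{k+1}}$. By
\eqref{eq:TLip}, \eqref{eq:Nlimit}, and \eqref{eq:eps},
\[
 \|\gamma_{k+1}T^{\nu_{k+1}}x'-y\|
 \leq2^{-k}+16\gamma_{k+1}\nu_{k+1}\varepsilon_{k+1}\leq2^{1-k}.
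\]
By homogeneity and the density of $\bigcup_k\E_k$, the open set
\[
 \{x\in\K:cT^nx\in O\text{ for some }c>0\text{ and }n\geq n_0\}
\]
is therefore dense, for every nonempty open set $O\subseteq\K$ and every
$n_0$. Letting $O$ run through a countable base, we obtain (iv) from Baire's
theorem.

\smallskip
\emph{Step 4: transitivity.}
For $m\geq n$, the space $\K_m$ is the orthogonal sum of $2^{m-n}$ copies of
$\K_n$ and one further summand. Suppose that a function $\varphi_i\in\F_n$ is
assigned to each copy. Then there is $\varphi\in\F_m$ such that
\begin{equation}\label{eq:many}
 \Bigl\|U^{N_m}(\varphi)-\Bigl(\bigoplus_iU^{N_n}(\varphi_i)\Bigr)\oplus0
 \Bigr\|\leq\sum_{j=n}^{m-1}2^{-j}\leq2^{1-n}.
\end{equation}
This follows by induction on $m$: we treat the two halves of the family at
level $m-1$ and join the results by \eqref{eq:combine}.

Let $x,y\in\K$ be unit vectors. Fix $k\geq2$ and unit vectors
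$x^0,y^0\in\E_k$ within $1/10$ of $x$ and $y$, and put $n=k+1$. Let $P_m$ be
the orthogonal projection onto $\K_m$. For $m\geq n$, denote the components
of $P_mx$ and $P_my$ in the copies of $\K_n$ by $2^{-(m-n)/2}x_i$ and
$2^{-(m-n)/2}y_i$. Each of the corresponding components of $x^0$ equals
$2^{-(m-n)/2}x^0$. Hence
\[
 2^{-(m-n)}\sum_i\|x_i-x^0\|^2\leq\|P_mx-x^0\|^2\leq\frac1{100},
\]
and similarly for $y$. By Chebyshev's inequality, both $x_i$ and $y_i$
belong to $\mathcal C_k$ for at least half of the indices $i$. For these
indices, choose $\varphi_i\in\G_n$ so that \eqref{eq:test} holds for the pair
$x_i,y_i$. For the others, put $\varphi_i=0$. The function $\varphi\in\F_m$
in \eqref{eq:many} then satisfies
\[
 \re\langle U^{N_m}(\varphi)P_mx,P_my\rangle\geq\frac12-2^{1-n}\geq\frac14,
 \qquad\|U^{N_m}(\varphi)\|\leq B,
\]
where $B=1+\max_{\chi\in\G_n}\|U^{N_n}(\chi)\|$ does not depend on $m$.

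Since $\varphi$ is supported in $[1,\infty)$, the restriction of
$U^{\widehat N_m}(\varphi)$ to any $\K_l$ with $l\geq m$ is a direct sum of
copies of $U^{N_m}(\varphi)$ and a zero operator. Thus
$U^{\widehat N_m}(\varphi)$ extends $U^{N_m}(\varphi)$ and has norm at most
$B$. By \eqref{eq:Ut}, \eqref{eq:eps}, and \eqref{eq:Nlimit}, it is within
$2^{-m}$ of $U^N(\varphi)$. Consequently,
\[
 \re\langle U^N(\varphi)x,y\rangle
 \geq\frac14-2^{-m}-B\bigl(\|x-P_mx\|+\|y-P_my\|\bigr),
\]
which is positive for large $m$.

So the bounded continuous function $t\mapsto\langle U_t^Nx,y\rangle$ is not
identically zero. Its Laplace transform then has a nonzero derivative of
some order $j\geq0$ at $s=1$. As $U^N(t^je^{-t})$ is a nonzero multiple of
$(I-T)^{j+1}$, we obtain $\langle(I-T)^{j+1}x,y\rangle\neq0$. Thus every
nonzero vector is cyclic for $T$, which proves (i).
\end{proof}

\section{Weighted frames and maximal invariant subspaces of infinite
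codimension}

It remains to realize the operator of Theorem~\ref{thm:T} as a quotient of
a weighted shift. Recall that a family is a frame if and only if it is the
image of an orthonormal basis under a bounded surjective operator. The
surjective operators form an open set. Hence, if $\{\xi_i\}$ is a frame and
$\sum_i\|\xi_i-\xi_i'\|^2$ is sufficiently small, then $\{\xi_i'\}$ is also a
frame.

Christensen and Hasannasab~\cite{CH22} approximated frames by subsequences
of operator orbits. Our weights have to be nondecreasing, so we cannot
discard the rest of the orbit. We therefore begin with a frame that is
itself a union of orbits.

\begin{lemma}\label{lem:orbits}
Let $T$ be a contraction on a separable Hilbert space $\K$ such that
$T^{*n}\to0$ strongly. Then there is a sequence $\{u_j\}_{j\geq1}$ in $\K$
such that $\{T^k(I-T)u_j:j\geq1,\ k\geq0\}$ is a frame.
\end{lemma}

\begin{proof}
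Let $\Delta=(I-TT^*)^{1/2}$, and let $H^2(\K)$ be the $\K$-valued Hardy
space. The map $y\mapsto\sum_kz^k\Delta T^{*k}y$ is an isometry of $\K$ into
$H^2(\K)$. Its adjoint $\Gamma$ is surjective and satisfies
$\Gamma(z^kx)=T^k\Delta x$.

With $s=(1+z)/(1-z)$, put $h_0=1/(s+1)$ and
\[
 h_i=\frac{2^i}{s+2^i}-\frac{2^{i-1}}{s+2^{i-1}}
 =\frac{2^{i-1}s}{(s+2^i)(s+2^{i-1})},\qquad i\geq1 .
\]
On $\D$ we have $\re s>0$, so that $|h_0|\leq1$ and
$|h_i|\leq\min\{2^{-i}|s|,2^i/|s|\}$ for $i\geq1$. Thus $\sum_ih_i=1$ and
$\sum_i|h_i|\leq5$. Each $h_i$ belongs to the disc algebra, has no zeros in
$\D$, and vanishes at $z=1$. It therefore has a square root $g_i$ in the
disc algebra, with $g_i(1)=0$. The operator
\[
 \bigoplus_{i\geq0}H^2(\K)\to H^2(\K),\qquad(F_i)\mapsto\sum_ig_iF_i,
\]
is bounded, and $F\mapsto(g_iF)$ is a bounded right inverse.

Choose polynomials $r_i$ with $\sum_i\|g_i-(1-z)r_i\|_\infty^2$ so small that
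the operator $\Psi(F_i)=\sum_i(1-z)r_iF_i$ is still surjective. Let
$\{e_l\}$ be an orthonormal basis of $\K$. The surjection $\Gamma\Psi$ maps
the natural orthonormal basis of its domain to the family
$\{T^k(I-T)r_i(T)\Delta e_l\}_{i,k,l}$. We take $\{u_j\}$ to be an
enumeration of the vectors $r_i(T)\Delta e_l$.
\end{proof}

\begin{proposition}\label{prop:frame}
Let $\{\psi(n)\}_{n\geq0}$ be nondecreasing and subadditive, with
$\psi(0)=0$ and $\psi(n)/\sqrt n\to\infty$. Let $T$ be an invertible
contraction on a nonzero separable Hilbert space $\K$ that has properties
\textup{(ii)--(iv)} of Theorem~\ref{thm:T}. Then there exist $\xi\in\K$ and
weights with $a_0=1$ and
\begin{equation}\label{eq:weights}
 a_n\leq a_{n+k}\leq e^{\psi(k)}a_n,\qquad n,k\geq0,
\end{equation}
such that $\{a_nT^n\xi\}_{n\geq0}$ is a frame for $\K$.
\end{proposition}

\begin{proof}
Take $\{u_j\}$ from Lemma~\ref{lem:orbits} and $\xi_0$ from (iv), and put
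$\xi=(I-T)\xi_0$. Given $\delta>0$, choose integers $1\leq n_1<n_2<\cdots$
and numbers $c_j>0$ such that $\sum_j\|c_jT^{n_j}\xi_0-u_j\|^2\leq\delta$.
Set $w_j=c_jT^{n_j}\xi$. By (iii),
\[
 \sum_{j\geq1}\sum_{k\geq0}\|T^kw_j-T^k(I-T)u_j\|^2\leq3\delta .
\]
If $\delta$ is small enough, there are therefore constants $A,B>0$ such that
\begin{equation}\label{eq:wframe}
 A\|y\|^2\leq\sum_{j\geq1}\sum_{k\geq0}|\langle y,T^kw_j\rangle|^2
 \leq B\|y\|^2,\qquad y\in\K .
\end{equation}
In particular, $\xi\neq0$ and $\|w_j\|^2\leq B$.

Extend $\psi$ by zero to the negative integers, and define
\[
 a_n^2=\sum_{j\geq1}c_j^2\,e^{-2\psi(n_j-n)},\qquad n\geq0 .
\]
By (ii), $c_j\|\xi\|=\|T^{-n_j}w_j\|\leq Ce^{\psi(n_j)/2}$. Hence
$a_0^2\leq C\sum_ne^{-\psi(n)}<\infty$. For every integer $m$ and every
$k\geq0$, we have $\psi(m-k)\leq\psi(m)\leq\psi(m-k)+\psi(k)$. It follows
that all the $a_n$ are finite and positive, and that \eqref{eq:weights}
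holds.

Since $c_jT^n\xi=T^{n-n_j}w_j$, interchanging the order of summation gives
\[
 \sum_{n\geq0}|\langle y,a_nT^n\xi\rangle|^2
 =\sum_{j\geq1}\sum_{k\geq0}|\langle y,T^kw_j\rangle|^2
 +\sum_{j\geq1}\sum_{k=1}^{n_j}e^{-2\psi(k)}|\langle y,T^{-k}w_j\rangle|^2 .
\]
The first sum on the right is estimated from both sides by
\eqref{eq:wframe}. Applying \eqref{eq:wframe} to $(T^{-k})^*y$ and using
(ii), we see that the second sum is at most
\[
 B\sum_{k\geq1}e^{-2\psi(k)}\|T^{-k}\|^2\|y\|^2
 \leq C\sum_{k\geq1}e^{-\psi(k)}\,\|y\|^2 .
\]
Thus $\{a_nT^n\xi\}$ is a frame. Dividing the weights by $a_0$ completes the
proof.
\end{proof}

We can now show that Theorem~\ref{thm:positive} is sharp, even for
contractive weighted shifts on Hilbert space.

\begin{theorem}\label{thm:negative}
Let $\omega_k>1$ for $k\geq1$, and suppose that
$k^{-1/2}\log\omega_k\to\infty$. Then there are weights with $a_0=1$ and
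\[
 a_n\leq a_{n+k}\leq\min\{\omega_k,\exp(k^{2/3})\}\,a_n,
 \qquad n\geq0,\ k\geq1,
\]
such that $M_z$ has a maximal invariant subspace of infinite codimension in
$\Ha$.
\end{theorem}

\begin{proof}
We first replace $\log\omega_k$ by a regular minorant. The numbers
\[
 \rho_n=\inf_{m\geq n}m^{-1/2}\min\{\log\omega_m,m^{2/3}\},\qquad n\geq1,
\]
are positive and nondecreasing, and they tend to infinity. Put $\psi(0)=0$
and
\[
 \psi(n)=n\min_{1\leq m\leq n}\frac{\rho_m}{\sqrt m},\qquad n\geq1 .
\]
Then $\psi(n)\leq\rho_n\sqrt n\leq\min\{\log\omega_n,n^{2/3}\}$. The sequence
$\psi(n)/n$ is nonincreasing, so $\psi$ is subadditive. Also
\[
 \psi(n+1)=\min\Bigl\{\frac{n+1}{n}\psi(n),\ \rho_{n+1}\sqrt{n+1}\Bigr\}
 \geq\psi(n).
\]
Finally, $\psi(n)/\sqrt n\geq\min\{\rho_l,\rho_1\sqrt{n/l}\}$ for every
$l\geq1$, and hence $\psi(n)/\sqrt n\to\infty$.

Let $T$ be the operator on $\K$ given by Theorem~\ref{thm:T} for this
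$\psi$, and let $\xi$ and $a$ be given by Proposition~\ref{prop:frame}. The
required inequalities follow from \eqref{eq:weights}. Since
$\{a_nT^n\xi\}$ is a frame, the assignment $a_nz^n\mapsto a_nT^n\xi$ defines
a bounded surjection $W:\Ha\to\K$, and $WM_z=TW$. Therefore $M=\ker W$ is
invariant under $M_z$, and the operator induced by $M_z$ on $\Ha/M$ is
similar to $T$. As $T$ is transitive and $\K$ is infinite-dimensional, $M$
is maximal and has infinite codimension.
\end{proof}

The functions in this subspace $M$ have no common zero in $\D$. Indeed, a
common zero would place $M$ strictly inside the kernel of a point
evaluation. We end with three consequences of the two theorems. An
invariant subspace is called \emph{minimal} if it is nonzero and contains
no smaller nonzero invariant subspace.

\begin{corollary}\label{cor:final}
Let $\varepsilon>0$ and $\theta>0$.
\begin{itemize}
\item[(i)] Consider the spaces $\Ha$ whose weights satisfy
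 $a_n\leq a_{n+k}\leq\exp(\varepsilon k^\theta)a_n$ for all $n,k\geq0$. All
 maximal invariant subspaces of $M_z$ on all these spaces have codimension
 one if and only if $\theta\leq1/2$.
\item[(ii)] There is a unilateral weighted shift on $\ell^2$, with all its
 weights in $[e^{-\varepsilon},1]$, that has a maximal invariant subspace of
 infinite codimension.
\item[(iii)] There is a backward weighted shift on $\ell^2$, with all its
 weights in $[e^{-\varepsilon},1]$, that has an infinite-dimensional minimal
 invariant subspace.
\end{itemize}
\end{corollary}

\begin{proof}
For $\theta\leq1/2$, assertion (i) follows from \eqref{eq:Lk} and
Theorem~\ref{thm:positive}. For $\theta>1/2$, it follows from
Theorem~\ref{thm:negative} with $\omega_k=\exp(\varepsilon k^\theta)$. In
the latter case, $M_z$ is a weighted shift with weights
$a_n/a_{n+1}\in[e^{-\varepsilon},1]$, which gives (ii). If $M$ is the maximal
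invariant subspace so obtained, then $M^\perp$ is an infinite-dimensional
minimal invariant subspace of $M_z^*$. This proves (iii).
\end{proof}

\end{document}
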